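\documentclass[a4paper,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}

\begin{document}

\title[Gradings on division algebras via generic matrices]
{Faithful gradings on central division algebras via generic matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Cuadra and Etingof proved that, over an algebraically closed field of
characteristic zero, the finite groups which faithfully grade a central
division algebra of degree $d$ are those with a normal abelian subgroup of
index dividing $d$. We give a short, self-contained proof. The division algebra
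is written down as an algebra of $d\times d$ matrices of rational functions.
Its nonzero elements are shown to be invertible by unique factorization and one
character computation.
\end{abstract}

\maketitle

\section{Introduction}

A grading by a finite group $G$ is the same thing as an action of the Hopf
algebra of functions on $G$. Gradings are therefore a natural first case in the
study of Hopf actions on division algebras. Cuadra and Etingof settled this case
for division algebras of finite degree over an algebraically closed ground field
of characteristic zero \cite[Theorem 2.1]{CE}. They showed that a faithful
$G$-grading exists in degree $d$ exactly when some normal abelian subgroup of
$G$ has index dividing $d$. \smallskip

The harder half of their theorem is the existence of the division algebra. The
construction in \cite{CE} starts from a theorem of Fein, Saltman and Schacher
\cite{FSS}, by which every finite group is the Galois group of a maximal
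subfield of a division algebra. It then embeds $G$ in a wreath product using
Shapiro's lemma, forms a twisted polynomial extension, and adjusts the degree
with a quantum plane. A second construction, due to K.~Brown
\cite[Remark 2.9]{CE}, rests on the absence of zero divisors in group algebras
of torsion-free abelian-by-finite groups \cite{Br}. Later, Aljadeff, Haile and
Karasik \cite{AHK} deduced existence from a finer theorem, which realizes
prescribed cohomological invariants of the grading. For crossed product gradings
one can also use the generic crossed product of Rosset \cite{Ro} and Snider
\cite{Sn}. This is seen to be a division algebra either by specializing to the
example of \cite{FSS} or by computing the order of a class in $H^2$; see
\cite[Section 3]{LRRS}. \smallskip

These arguments suggest the following question.

\begin{question}
Can one write down the graded division algebra, and check directly that its
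nonzero elements are invertible?
\end{question}

We do this in Section 2, which contains a complete proof of both halves of the
theorem. We consider the $d\times d$ matrices of rational functions that are
equivariant for a finite group of monomial matrices. The top exterior power of
the image of such a matrix yields a character of that group, and evaluating the
character on a scalar matrix shows that the rank is divisible by $d$. So these
matrices form a division algebra. The full matrix algebra has an evident
$G$-grading, and we keep the span of the equivariant matrices that are
homogeneous. No cohomology, Brauer group or theorem on group rings is used, and
no division algebra has to be known in advance. In the converse direction, a
Galois-theoretic remark replaces the double centralizer computations of
\cite{CE}. The origin of each ingredient is given in Remark \ref{credit}.
\bigskip

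{\bf Notation and conventions.} We fix an algebraically closed field $\kk$ of
characteristic zero. All algebras are associative, unital $\kk$-algebras. A
\emph{central division algebra of degree $d$} is a division algebra $D$ of
dimension $d^2$ over its center $Z(D)\supset\kk$. We use three textbook facts,
which can be found in \cite[Chapters 12 and 13]{Pi}.
\begin{enumerate}
\item[(F1)] If $R$ is a simple algebra with center $K$ and $L/K$ is a field
extension, then $R\otimes_K L$ is simple.
\item[(F2)] (Skolem--Noether) If moreover $[R:K]<\infty$, then every
$K$-algebra automorphism of $R$ is inner.
\item[(F3)] If $D$ has degree $d$ and $L$ is a subfield of $D$ containing
$Z(D)$, then $[L:Z(D)]$ divides $d$.
\end{enumerate}

\section{Finite group gradings on central division algebras}

\subsection{The main theorem}
A \emph{$G$-grading} on an algebra $B$ is a decomposition
$B=\bigoplus_{g\in G}B_g$ into $\kk$-subspaces with $B_gB_{g'}\subset B_{gg'}$.
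It is \emph{faithful} if no $B_g$ is zero. In any graded algebra $1\in B_1$, and
the inverse of an invertible $x\in B_g$ lies in $B_{g^{-1}}$, so that
$B_g=B_1x=xB_1$. In particular, a faithful grading on a division algebra $D$
satisfies $D_gD_{g'}=D_{gg'}$, as required in \cite{CE}, and $D_1$ is a division
algebra containing $\kk$.

\begin{theorem}[Cuadra--Etingof]\label{main}
For a finite group $G$ and an integer $d\ge 1$, the following are equivalent:
\begin{enumerate}
\item some central division algebra of degree $d$, with $\kk$ in its center,
has a faithful $G$-grading;
\item $G$ has a normal abelian subgroup whose index divides $d$.
\end{enumerate}
\end{theorem}

The proof uses two lemmas, one for each implication.

\subsection{Auxiliary results}

\begin{lemma}\label{necessity}
Let $D$ be a central division algebra of degree $d$ with a faithful grading by a
finite group $G$. Then $G$ has a normal abelian subgroup whose index divides $d$.
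\end{lemma}

\begin{proof}
Let $Z=Z(D)$ and $K=Z(D_1)$. The subring $L=KZ$ is a commutative domain of
finite dimension over $Z$, hence a field, and it commutes with $D_1$.
Conjugation by a nonzero $x\in D_g$ preserves $D_1$, hence $K$ and $L$. Since
$D_g=xD_1$, its effect on $L$ depends only on $g$. We obtain a homomorphism
$G\to\Aut(L/Z)$; let $A$ be its kernel. By Galois theory $[G:A]$ divides
$[L:Z]$, which divides $d$ by (F3). \smallskip

It remains to see that $A$ is abelian. The multiplication map
$D_1\otimes_KL\to D$ is injective by (F1), so $[D_1:K]\le[D:L]<\infty$. Thus
$D_A:=\bigoplus_{g\in A}D_g$ is a $K$-algebra of some finite dimension $n$. For
$x\in D_A$, let $N(x)\in K$ be the determinant of left multiplication by $x$ on
$D_A$. \smallskip

Let $g,g'\in A$, and take nonzero $x\in D_g$ and $y\in D_{g'}$. Conjugation by
$x$ or $y$ is a $K$-automorphism of $D_1$. By (F2), after multiplying $x$ and
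$y$ by nonzero elements of $D_1$, we may assume that both centralize $D_1$. Then
$u=xyx^{-1}y^{-1}$ centralizes $D_1$ and is homogeneous, so $u^{|G|}\in K$.
Since $N(u)=1$, we get
$$
1=N(u^{|G|})=u^{|G|n}.
$$
The polynomial $t^{|G|n}-1$ splits over $\kk$ and $D$ has no zero divisors, so
$u\in\kk\subset D_1$. But $u$ has degree $gg'g^{-1}g'^{-1}$. Hence $gg'=g'g$.
\end{proof}

We turn to the construction. Let $G\to H$, $g\mapsto\bar g$, be a surjection of
finite groups, with $|H|=d$. We index the rows and columns of $d\times d$
matrices by $H$, and write $e_{h,h'}$ for the matrix units. Let $S$ be the
polynomial ring over $\kk$ in variables $x_{g,h}$ $(g\in G,\ h\in H)$, and let
$E$ be its field of fractions. Define
$$
X_g=\sum_{h\in H}x_{g,h}\,e_{h,h\bar g}\in\Mat_d(E),\qquad g\in G.
$$

Fix a primitive $d$-th root of unity $\zeta\in\kk$. For $c\in H$, let
$P_c=\sum_h e_{ch,h}$, and let $\delta_c$ be the diagonal matrix with $\zeta$ in
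position $c$ and $1$ in the other positions. Let $W\subset\GL_d(\kk)$ be the
group generated by all $P_c$ and $\delta_c$. Note that
\begin{equation}\label{rel}
\delta_c=P_c\delta_1P_c^{-1},\qquad \delta_1^{\,d}=I,\qquad
\prod_{c\in H}\delta_c=\zeta I.
\end{equation}
We have $P_c^{-1}X_gP_c=\sum_hx_{g,ch}\,e_{h,h\bar g}$, and conjugation by
$\delta_c$ rescales the entries of $X_g$. So conjugation by any $w\in W$ merely
permutes and rescales the variables in each $X_g$. Hence there is a unique
$\kk$-algebra automorphism $\sigma_w$ of $S$ such that
$$
\sigma_w(X_g)=w^{-1}X_gw\qquad\text{for all }g\in G.
$$
Here and below, $\sigma_w$ is extended to $E$ and applied to matrices and vectors
entry by entry. Uniqueness gives $\sigma_{ww'}=\sigma_w\sigma_{w'}$ and
$\sigma_{\zeta I}=\mathrm{id}$. Set
$$
\Delta=\{M\in\Mat_d(E):\ \sigma_w(M)=w^{-1}Mw\ \text{ for all }w\in W\}.
$$
This is a $\kk$-subalgebra of $\Mat_d(E)$ containing every $X_g$.

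\begin{lemma}\label{key}
$\Delta$ is a division algebra.
\end{lemma}

\begin{proof}
Let $M\in\Delta$ have rank $m\ge1$. It suffices to show that $m=d$, for then
$M^{-1}$ exists and satisfies the equations defining $\Delta$. \smallskip

Let $W$ act on $E^d$ by $w\cdot v=w\,\sigma_w(v)$. The definition of $\Delta$
gives $w\cdot(Mv)=M(w\cdot v)$, so the image $U$ of $M$ is $W$-stable. Hence the
line $\bigwedge^mU$ is stable under the induced action on $\bigwedge^mE^d$. In
the standard basis, this action is
$$
w\cdot p=({\textstyle\bigwedge^m}w)\,\sigma_w(p).
$$

Call a vector \emph{primitive} if its coordinates lie in $S$ and have greatest
common divisor $1$. Since $S$ is a unique factorization domain with group of
units $\kk^\times$, the line $\bigwedge^mU$ contains a primitive vector $p$,
unique up to a factor in $\kk^\times$. The vector $w\cdot p$ is again primitive,
because $\sigma_w$ is an automorphism of $S$ and $\bigwedge^mw$ is an invertible
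matrix over $\kk$. Therefore $w\cdot p=\chi(w)p$ with $\chi(w)\in\kk^\times$.
The action is $\kk$-linear, so $\chi:W\to\kk^\times$ is a homomorphism.
\smallskip

As $\sigma_{\zeta I}=\mathrm{id}$, we have $\chi(\zeta I)=\zeta^m$. On the other
hand, \eqref{rel} gives
$$
\chi(\zeta I)=\prod_{c\in H}\chi(\delta_c)=\chi(\delta_1)^d=1.
$$
So $d$ divides $m$, and $m=d$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Lemma \ref{necessity} shows that (1) implies (2). Conversely, let $A$ be a normal
abelian subgroup of $G$ of index $r$ dividing $d$. We may assume that $r=d$.
Indeed, if $C$ is cyclic of order $d/r$, then $A\times 1$ is normal of index $d$
in $G\times C$, and a faithful $(G\times C)$-grading on $D$ gives a faithful
$G$-grading with components $\bigoplus_{c\in C}D_{(g,c)}$. We now apply the
construction above to $H=G/A$. \smallskip

\emph{The grading.} Choose a representative $s(h)\in G$ of each coset $h\in H$,
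and put
$$
a_{g,h}=s(h)\,g\,s(h\bar g)^{-1}\in A.
$$
Let a character $\psi$ of $A$ act on the field $E$ by
$x_{g,h}\mapsto\psi(a_{g,h})x_{g,h}$. Since $A$ is abelian, the eigenspaces of
this action of the character group form a grading $E=\bigoplus_{a\in A}E_a$, in
which $x_{g,h}$ has degree $a_{g,h}$. Set $E_g=0$ for $g\in G\setminus A$. Then
$B=\Mat_d(E)$ is $G$-graded by
$$
B_g=\bigoplus_{h,h'\in H}E_{s(h)\,g\,s(h')^{-1}}\;e_{h,h'}.
$$
Indeed, $B=\bigoplus_gB_g$ because $g\mapsto s(h)gs(h')^{-1}$ is a bijection of
$G$, and $B_gB_{g'}\subset B_{gg'}$ because the inner factors $s(h')^{-1}s(h')$
cancel. By the choice of $a_{g,h}$, we have $X_g\in B_g$. Define
$$
D_g=\Delta\cap B_g,\qquad D=\bigoplus_{g\in G}D_g.
$$
Then $D$ is a $G$-graded $\kk$-subalgebra of $\Delta$. The grading is faithful,
since $X_g\in D_g$. \smallskip

\emph{$D$ is a division algebra.} By Lemma \ref{key}, a nonzero element of $D_g$
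has an inverse in $\Delta\cap B_{g^{-1}}=D_{g^{-1}}$. So $D_1$ is a division
algebra and $D_g=D_1X_g$. Thus $D$ is a finite dimensional left vector space over
$D_1$. Right multiplication by a nonzero $M\in D$ is a $D_1$-linear map $D\to D$.
It is injective by Lemma \ref{key}, hence surjective, and so $M^{-1}\in D$.
\smallskip

\emph{$D$ has degree $d$.} The $E$-span of $D$ is a subalgebra of $B$. It
contains $X_1$, a diagonal matrix with distinct diagonal entries, and therefore
every $e_{h,h}$. So it contains every $e_{h,h}X_g=x_{g,h}e_{h,h\bar g}$, and
equals $B$. It follows that $Z=Z(D)$ consists of scalar matrices, so that
$\kk\subset Z\subset E$. The multiplication map $D\otimes_ZE\to B$ is then
surjective, and it is injective by (F1). Hence $[D:Z]=[B:E]=d^2$. \qed
\medskip

\begin{remark}\label{credit}
Several ingredients come from earlier work. In Lemma \ref{necessity}, the norm
argument for commutators is that of \cite[Lemma 2.3]{CE}. The description of $A$
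as the kernel of the action on $Z(D_1)$, and the use of (F2), are as in
\cite{AHK}. \smallskip

The $X_g$ are generic graded matrices. David \cite[Section 2]{Da} uses them to
present the generic crossed product, and computes its dimension by extending
scalars as we do. The $a_{g,h}$ are the classical Schreier generators of $A$, and
the grading on $B$ is of the standard kind that appears in \cite{BSZ}.
\smallskip

Lemma \ref{key} is an elementary instance of a known principle: the index of a
generic central simple algebra is governed by the representations of its
structure group. See \cite{Me} and \cite[Theorem 4.4]{KM} for general results of
this type, which we do not use. Only one-dimensional representations are needed
here, and these come from the usual invariant-theoretic argument that a
primitive vector on a stable line is semi-invariant. What this note contributes
is the application of that argument to the group $W$, together with the
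observation that intersecting $\Delta$ with the components $B_g$ produces the
$G$-grading in one step.
\end{remark}

\begin{remark}
Take $A=1$ and $d=|G|$. Then $B_1$ is the algebra of diagonal matrices, so $D_1$
is a field containing $Z$, and $[D_1:Z]=d^2/|G|=d$. Conjugation by the $X_g$
gives an action of $G$ on $D_1$ over $Z$. It is faithful because $X_g$ commutes
with $X_1$ only for $g=1$. Thus $D_1/Z$ is a Galois maximal subfield with group
$G$, and we recover the result of \cite{FSS} on which \cite{CE} relies.
\end{remark}

\begin{remark}
Theorem \ref{main} also holds when the algebraically closed field $\kk$ has
positive characteristic. Only two steps need to be changed. \smallskip

First, let $W$ be generated by the $P_c$ and by the matrices $\delta_c(t)$,
$t\in\kk^\times$, obtained from $\delta_c$ by putting $t$ in place of $\zeta$.
In the proof of Lemma \ref{key}, $\delta_1(t)$ multiplies each monomial in each
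coordinate of $p$ by a fixed integer power of $t$. So $\chi(\delta_1(t))=t^j$ for
some integer $j$. Then $t^m=\chi(tI)=t^{jd}$ for all $t\in\kk^\times$, whence
$m=jd$. \smallskip

Second, to grade $E$, give $S$ the $A$-grading with $\deg x_{g,h}=a_{g,h}$ and
invert the nonzero elements of $S_1$. A nonzero homogeneous $f\in S$ becomes
invertible, since $f^{|A|}\in S_1$. The localization is thus an $A$-graded domain
of finite dimension over the fraction field of $S_1$, so it equals $E$.
\end{remark}

\subsection{An example}
We illustrate the construction with the quaternion group, which is also treated
in \cite[Example 2.10]{CE}.

\begin{example}
Let $G=Q_8$, $A=\langle i\rangle$ and $d=2$, with coset representatives $1$ and
$j$. After renaming four of the variables, we have
$$
X_i=\begin{pmatrix}x&0\\0&x'\end{pmatrix},\qquad
X_j=\begin{pmatrix}0&y\\y'&0\end{pmatrix},
$$
where $x,x',y,y'$ have degrees $i,-i,1,-1$ respectively. Then $X_j^2=yy'I$ lies
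in $D_{-1}$, and $X_jX_iX_j^{-1}=\operatorname{diag}(x',x)$ lies in $D_{-i}$, in
agreement with the relations of $Q_8$. The central element
$(x+x')I=X_i+X_jX_iX_j^{-1}$ has two homogeneous components, neither of which is
central. So the center of the quaternion division algebra $D$ is not a graded
subalgebra.
\end{example}

\begin{thebibliography}{LRRS}

\bibitem[AHK]{AHK} E. Aljadeff, D. Haile and Y. Karasik, \emph{Division algebras
graded by a finite group}, arXiv:1904.10686.

\bibitem[BSZ]{BSZ} Yu. A. Bahturin, S. K. Sehgal and M. V. Zaicev,
\emph{Finite-dimensional simple graded algebras}, Sb. Math. \textbf{199} (2008),
965--983.

\bibitem[Br]{Br} K. A. Brown, \emph{On zero divisors in group rings}, Bull.
London Math. Soc. \textbf{8} (1976), 251--256.

\bibitem[CE]{CE} J. Cuadra and P. Etingof, \emph{Finite dimensional Hopf actions
on central division algebras}, arXiv:1508.01251.

\bibitem[Da]{Da} O. David, \emph{The center of the generic $G$-crossed product},
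arXiv:1401.4717.

\bibitem[FSS]{FSS} B. Fein, D. J. Saltman and M. Schacher, \emph{Embedding
problems for finite dimensional division algebras}, J. Algebra \textbf{167}
(1994), 588--626.

\bibitem[KM]{KM} N. A. Karpenko and A. S. Merkurjev, \emph{Essential dimension of
finite $p$-groups}, Invent. Math. \textbf{172} (2008), 491--508.

\bibitem[LRRS]{LRRS} M. Lorenz, Z. Reichstein, L. H. Rowen and D. J. Saltman,
\emph{Fields of definition for division algebras}, arXiv:math/0110198.

\bibitem[Me]{Me} A. S. Merkurjev, \emph{Maximal indexes of Tits algebras}, Doc.
Math. \textbf{1} (1996), 229--243.

\bibitem[Pi]{Pi} R. S. Pierce, \emph{Associative algebras}, Graduate Texts in
Mathematics 88, Springer, 1982.

\bibitem[Ro]{Ro} S. Rosset, \emph{Group extensions and division algebras},
J. Algebra \textbf{53} (1978), 297--303.

\bibitem[Sn]{Sn} R. L. Snider, \emph{Is the Brauer group generated by cyclic
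algebras?}, in: Ring Theory (Waterloo, 1978), Lecture Notes in Math. 734,
Springer, 1979, 279--301.

\end{thebibliography}

\end{document}
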